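\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\pp}{\mathbb P}
\newcommand{\RR}{\mathcal R}
\numberwithin{equation}{section}
\newtheorem*{theo*}{Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{dfn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[equation]{Remarks}

\begin{document}

\title[Connected sums of lens spaces and unirational varieties]{Every connected sum of lens spaces of dimension at least five is the real locus of a unirational algebraic variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a connected sum of $n$-dimensional lens spaces and products of two spheres. We construct a nonsingular projective uniruled variety whose whole set of real points is diffeomorphic to $M$. If $n\geq5$, the variety is unirational over $\R$ and rational over $\C$, whatever the number of summands. Unirational models also exist when reducible spherical space forms, and linear sphere bundles with fibers of dimension at least $3$, are allowed as summands.
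\end{abstract}

\maketitle

\section{Introduction}

By the work of Nash \cite{Nash} and Tognoli \cite{Tog}, a closed connected differentiable manifold is always diffeomorphic to the real locus $X(\R)$ of some nonsingular projective variety $X$. Nash asked whether $X$ can be taken rational. In general it cannot even be taken uniruled. This goes back to Comessatti for surfaces \cite{Co}, and in higher dimension the theorem of Viterbo and Eliashberg excludes all manifolds of negative curvature \cite[1.7.5]{EGH}. One would therefore like to know which manifolds have a uniruled model, and how close to rational such a model can be.

Most of what is known concerns dimension $3$. Koll\'ar showed that the components of an orientable real locus of a uniruled threefold belong to a short list, in which Seifert manifolds and connected sums of lens spaces are the main entries \cite[Th.~6.6]{Ko01}. See \cite{MW,Ki} for later work on the other entries. Huisman and Mangolte realized the orientable Seifert manifolds in \cite{HM1}, and then proved the following conjecture of Koll\'ar.

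\begin{theo*}[Huisman, Mangolte 2005 \cite{HM2}]
A connected sum of $3$-dimensional lens spaces and of copies of $S^1\times S^2$ is diffeomorphic to one of the components of the real locus of a uniruled threefold.
\end{theo*}

Their threefolds are birational to conic bundles over surfaces on which no condition is imposed. There is a good reason for this. The next statement was first obtained by Koll\'ar with $6$ in place of $4$ \cite[Th.~1.1]{Ko99}.

\begin{theo*}[Catanese, Mangolte 2008 \cite{CM}]
Let $X$ be a nonsingular projective real threefold, fibered by rational curves over a geometrically rational surface, with $X(\R)$ orientable. If a component of $X(\R)$ is a connected sum of lens spaces and of copies of $S^1\times S^2$, then at most $4$ of the lens spaces differ from $\pp^3(\R)$.
\end{theo*}

We extend the first theorem to all dimensions, and show that the obstruction expressed by the second one is peculiar to dimension $3$. A \emph{lens space} of dimension $n=2m-1$ is the quotient $L(p;q_1,\dots,q_m)$ of the unit sphere of $\C^m$ by the group $\mu_p$ of $p$-th roots of unity, acting diagonally with weights $q_j$ prime to $p$. Connected sums are finite, and may be formed with any choice of orientations.

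\begin{thm}\label{thmain}
Let $n\geq3$ be odd. Let $N_1$ be a connected sum of lens spaces of dimension $n$, and $N_2$ a connected sum of products $S^j\times S^{n-j}$ with $0<j<n$. Then there is a nonsingular projective uniruled real variety $X$ such that $X(\R)$ is diffeomorphic to $N_1\#N_2$. If $n\geq5$, one can require in addition that
\begin{enumerate}
\item $X$ is unirational over $\R$,
\item $X$ is fibered by rational curves over a variety that is rational over $\R$, and
\item $X$ is rational over $\C$.
\end{enumerate}
\end{thm}

Condition (1) means that there is a dominant rational map $\pp^n\dashrightarrow X$ defined over $\R$. By the theorem of Catanese and Mangolte, the second assertion is false for $n=3$. So the bound $n\geq5$ is optimal.

The proof applies to many other summands. A \emph{spherical space form} is the quotient of $S^n$ by a finite subgroup $\Gamma$ of $O(n+1)$ acting freely. Call it \emph{reducible} if the representation of $\Gamma$ on $\R^{n+1}$ is reducible. In dimension $3$, these are just the lens spaces.

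\begin{thm}\label{thgeneral}
Let $n\geq4$, and let $M$ be a connected sum of $n$-manifolds each of which is a reducible spherical space form, or the sphere bundle of a real vector bundle of rank at least $4$ over a closed connected manifold. Then $M$ is diffeomorphic to the real locus of a nonsingular projective variety satisfying conditions (1) and (2) above.
\end{thm}

For instance, let $\Gamma$ be the binary icosahedral group, acting diagonally on $\C^2\oplus\C^2$. Any connected sum of copies of $S^7/\Gamma$ has a unirational model. By Koll\'ar's list, a connected sum of many copies of $S^3/\Gamma$ is not even the real locus of a uniruled threefold. Another special case is the following.

\begin{cor}
For every closed connected manifold $B$, the product $B\times S^3$ is diffeomorphic to the real locus of a nonsingular projective variety that is unirational over $\R$.
\end{cor}

Theorem~\ref{thmain} falls short of a positive answer to Nash's question for connected sums of lens spaces of dimension at least $5$. We do not know whether $X$ can be taken rational over $\R$. Nor do we know whether irreducible space forms can be allowed in Theorem~\ref{thgeneral}.

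Here is the plan of the proof. In Section~\ref{sequadric}, we write each summand as the real locus of a bundle of quadrics over some base. This is a higher-dimensional algebraic version of the \emph{Werther fibrations} of \cite{HM2}, which in turn come from \cite{Ko99}. The exceptional fibers lie over a divisor $h=0$.

In Section~\ref{sedivisor}, we show that adding multiples of $h^3$ to the equations does not affect a given nonsingular model along that divisor. This is a form of the finite determinacy of Tougeron and Mather \cite{Tou,Ma}, and it is proved by Mather's homotopy method.

We use this freedom three times. In Section~\ref{sebase}, we let the base move in a pencil whose parameter is one of the coordinates of the fiber. At the cost of one dimension of the quadric, the base becomes rational. In Section~\ref{sesum}, we glue two such bundles over a common base. In Section~\ref{semodels}, we arrange that the result is unirational, and deduce both theorems.

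Varieties are defined over $\R$ and geometrically irreducible. A rational function is \emph{regular} on a set of real points if it is defined at each of them.

\section{Lens spaces and bundles of quadrics}\label{sequadric}

\begin{dfn}
A \emph{quadric fibration of rank $N$} of a closed connected manifold $M$ is a dominant morphism $Y\to Z$ of affine varieties such that
\begin{enumerate}
\item $Y$ is nonsingular and $Y(\R)$ is diffeomorphic to $M$, and
\item the generic fiber is isomorphic, over $K=\R(Z)$, to an affine quadric
$$
z_1^2+c_2z_2^2+\dots+c_Nz_N^2=f,
$$
where $f\in K^*$ and the $c_j$ are nonzero sums of squares in $K$.
\end{enumerate}
It is \emph{circular} if one can take $c_2=1$.
\end{dfn}

We denote by $q$ the standard quadratic form, in any number of variables.

\begin{lem}\label{leforms}
A reducible spherical space form of dimension $n\geq4$ has a quadric fibration of rank at least $4$. For a lens space, it can be taken circular.
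\end{lem}

\begin{proof}
No element $\gamma\neq1$ of $\Gamma$ has the eigenvalue $1$. Hence $\Gamma$ acts freely on $\C^{n+1}\setminus\{0\}$, and its only possible involution is $-1$. If $\bar v=\gamma v$ for some $v\neq0$, then $v=\gamma^2v$, and so
\begin{equation}\label{eqsign}
\gamma=\pm1.
\end{equation}
If $\Gamma\not\subset\{\pm1\}$, some element has no real eigenvalue, and all invariant subspaces of $\R^{n+1}$ have even dimension. In either case there is an invariant orthogonal decomposition $\R^{n+1}=\R^d\oplus\R^N$ with $d\geq1$ and $N\geq4$.

Let $Y$ be the quotient by $\Gamma$ of the affine quadric $q(x)+q(z)=1$ in $\mathbb A^d\times\mathbb A^N$, and let $Z=\mathbb A^d/\Gamma$. The action on the quadric is free, so $Y$ is nonsingular. The quadric has no purely imaginary point, so $Y(\R)=S^n/\Gamma$ by \eqref{eqsign}.

The extension $\R(x)/K$ is Galois with group $\Gamma$. By Galois descent, the equivariant rational maps $\mathbb A^d\dashrightarrow\mathbb A^N$ constitute a $K$-form of $\R(x)^N$. Choose a $q$-orthogonal basis $s_1,\dots,s_N$ of it. Writing $z=\sum z_js_j(x)$, we find that the generic fiber of $Y\to Z$ is
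$$
\sum q(s_j)z_j^2=1-q(x).
$$
A general real point of $Z$ is the image of a point $x$ with $\bar x=\gamma x$, where $\gamma=\pm1$ belongs to $\Gamma$. The vectors $s_j(x)$ are then all real or all purely imaginary. Thus $c_j=q(s_j)/q(s_1)$ is positive at all real points of a dense open subset of $Z$. By Artin's theorem \cite[Ch.~6]{BCR}, such a function is a sum of squares in $K$.

For a lens space, take $d=2$. Multiplication by $i$ on $\R^N=\C^{m-1}$ commutes with $\Gamma$, so we may take $s_2=is_1$. Then $c_2=1$.
\end{proof}

\begin{lem}\label{lebundles}
The sphere bundle of a real vector bundle $E$ of rank $N\geq4$ over a closed connected manifold $B$ has a quadric fibration of rank $N$. It is circular if $E$ is trivial.
\end{lem}

\begin{proof}
By a theorem of Benedetti and Tognoli \cite{BT}, one can identify $B$ with the real locus of a nonsingular affine variety $Z$ in such a way that $E$ is isomorphic to an algebraic subbundle of a trivial bundle. After shrinking $Z$ around its real points, the orthogonal projection $\pi(b)$ onto that subbundle is a morphism on $Z$. Let $Y$ be defined by $\pi(b)z=z$ and $q(z)=1$. It is smooth over $Z$, and an orthogonal basis of the image of $\pi$ over $K$ gives the required equation. If $E$ is trivial, take for $\pi$ the identity.
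\end{proof}

\section{Perturbing equations along a divisor}\label{sedivisor}

Let $A$ be a real analytic manifold. Consider $C^\infty$ maps
$$
P\colon A\to\R^s,\qquad h\colon A\to\R,\qquad v\colon A\to\R^r
$$
that are analytic in a neighborhood of $\{h=0\}$. Let $M(P)$ be the closure in $A\times\R^r$ of the graph
$$
G(P)=\{(x,v(x)/h(x))\mid P(x)=0,\ h(x)\neq0\}.
$$
Over a small complex neighborhood $U$ of a zero of $h$, the same formula defines a subset of $U\times\C^r$. We call its closure the \emph{complex closure}.

\begin{dfn}
The triple $(P,h,v)$ is a \emph{presentation} if $M(P)$ is compact, $dP$ has rank $s$ wherever $P=0$ and $h\neq0$, and the complex closure is a submanifold near every point of $M(P)$ at which $h=0$.
\end{dfn}

In that case $M(P)$ is a closed submanifold of $A\times\R^r$. Indeed, near a point where $h=0$ it is the set of real points of the complex closure, since the points where $h\ne0$ are dense in that set.

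Suppose that $A$ is the real locus of a nonsingular affine variety and that the data are regular. Shrink the variety so that they are morphisms, and let $X(P)$ be the Zariski closure of the algebraic graph of $v/h$ over $\{P=0,\ h\neq0\}$. On complex points, this is also the Euclidean closure. Hence, for a presentation, $X(P)$ is nonsingular along $M(P)$. It may have other real points, but they are harmless.

\begin{lem}\label{leproj}
Let $Y$ be a quasi-projective variety and $Y^0$ a dense open subset. Suppose that the closure $M$ of $Y^0(\R)$ in $Y(\R)$ is compact and lies in the nonsingular locus. Then $Y$ is birational to a nonsingular projective variety $X$ with $X(\R)$ diffeomorphic to $M$. A given morphism from $Y$ to a projective variety may be assumed to induce a morphism on $X$.
\end{lem}

\begin{proof}
Take a projective closure of the graph of the morphism, and let $X$ be a resolution that is an isomorphism over the nonsingular locus \cite{Hi}. The real points of any dense open subset of the nonsingular variety $X$ are dense in $X(\R)$. Hence the compact set $M$ is dense in $X(\R)$, and equal to it.
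\end{proof}

We say that $h$ is \emph{adapted} to $P$ if, near each zero of $h$, there are analytic vector fields $\beta=(\beta_1,\dots,\beta_s)$ such that the square matrix $dP(\beta)$ satisfies
\begin{equation}\label{eqadapted}
dP(\beta)\equiv h\,I\pmod{(P)}.
\end{equation}
Here $(P)$ is the ideal generated by the components of $P$.

\begin{thm}\label{thdivisor}
Let $(P_0,h,v)$ be a presentation with $h$ adapted to $P_0$. Let $P_t=P_0+h^3e_t$ for $0\leq t\leq1$, where $e_0=0$ and $e_t$ is a polynomial in $t$ whose coefficients are $C^\infty$, and analytic near $\{h=0\}$. Put $V_t=\{P_t=0,\ h\neq0\}$, and suppose that
\begin{enumerate}
\item $dP_t$ has rank $s$ along $V_t$, and
\item all the sets $V_t$ lie in one compact subset of $A$.
\end{enumerate}
Then $(P_1,h,v)$ is a presentation, and $M(P_1)$ is diffeomorphic to $M(P_0)$.
\end{thm}

\begin{proof}
Let $o$ be a zero of $h$. Near $\{o\}\times[0,1]$, \eqref{eqadapted} gives
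$$
dP_t(\beta)\equiv h(I+hR)\pmod{(P_t)}
$$
for an analytic matrix $R$. The analytic vector field $\eta_t=-\beta(I+hR)^{-1}\partial_te_t$ therefore satisfies
\begin{equation}\label{eqflow}
\partial_tP_t+dP_t(h^2\eta_t)\equiv0\pmod{(P_t)}.
\end{equation}
The field $h^2\eta_t$ vanishes where $h=0$. So its flow $\phi_t$ is defined for $0\leq t\leq1$ on a complex neighborhood of $o$, fixes $o$, and preserves $\{h\ne0\}$. By \eqref{eqflow}, it carries $\{P_0=0\}$ to $\{P_t=0\}$.

The derivative of $v/h$ along $h^2\eta_t$ is $h\,dv(\eta_t)-v\,dh(\eta_t)$, which has no pole. By integration, $\psi=(v/h)\circ\phi_1-v/h$ extends holomorphically across $h=0$. The map
\begin{equation}\label{eqlift}
(x,y)\longmapsto(\phi_1(x),y+\psi(x))
\end{equation}
is biholomorphic onto its image, commutes with conjugation, and carries the graph for $P_0$ to the graph for $P_1$. It thus identifies the complex closures, as well as $M(P_0)$ and $M(P_1)$, over neighborhoods of $o$. Hence the complex closure for $P_1$ is a submanifold near the points of $M(P_1)$ over $o$.

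Next, there is a $C^\infty$ field $\eta_t$ on $A$ for which the left-hand side of \eqref{eqflow} vanishes on $V_t$. We have just constructed one near each zero of $h$. Elsewhere it exists locally by (1), and the local solutions can be patched by a partition of unity. By (2), we may give it compact support. The flow of $h^2\eta_t$ preserves $\{h\neq0\}$ and carries $V_0$ to $V_t$. As before, $\psi$ extends to a $C^\infty$ map. Then \eqref{eqlift} is a diffeomorphism of $A\times\R^r$ that carries $G(P_0)$ onto $G(P_1)$, hence $M(P_0)$ onto $M(P_1)$.
\end{proof}

\section{Making the base rational}\label{sebase}

Let $n\geq4$. Let $\Sigma$ be the standard sphere of dimension $n-2$, and $\RR$ its ring of regular functions.

\begin{dfn}\label{dewerther}
A \emph{Werther model} of a closed connected $n$-manifold $M$ is a presentation $(P,h,v)$ on $\Sigma\times\R^3$, with $M(P)$ diffeomorphic to $M$, of the form
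$$
P=x^2+ay^2+cu^2-f,\qquad a,c,f,h\in\RR,\quad v\in\RR[x,y,u]^r,
$$
where
\begin{enumerate}
\item $a\geq0$ and $c\geq0$,
\item $ac(f^2+|df|^2)$ divides $h$ in $\RR$, and
\item $f$ vanishes at some point where $h$ does not.
\end{enumerate}
It is \emph{circular} if $a=1$.
\end{dfn}

Away from $h=0$, the manifold $M$ is a bundle of $2$-spheres over $\{f>0\}$, whose fibers shrink to points over $\{f=0\}$.

\begin{remarks}\label{rewerther}
(1) The variety $X(P)$ is irreducible and dominates $\Sigma$. Multiplying $h$ and $v$ by the same nonzero element of $\RR$ therefore changes neither $X(P)$ nor $M(P)$.

(2) The function $h$ is adapted to $P$. Indeed, the ideal generated by $P$ and its derivatives along regular vector fields contains $x^2$, $ay^2$ and $cu^2$, hence $f$. Differentiating along the gradient of $f$ and multiplying by $ac$, one sees that it contains $ac|df|^2$. So it contains $h$.

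(3) The functions $f/a$ and $f/c$ are bounded on $\{f\geq0,\ h\neq0\}$, because they are values of $y^2$ and $u^2$ on the compact set $M(P)$.
\end{remarks}

\begin{thm}\label{thbase}
A manifold of dimension $n\geq4$ with a quadric fibration of rank $N\geq4$ has a Werther model. If the fibration is circular, so is the model.
\end{thm}

\begin{proof}
Let $Y\to Z$ be the fibration and $d=\dim Z$, so that $n=d+N-1$. By the primitive element theorem, there are $d+1$ elements $b=(b_0,\dots,b_d)$ of the coordinate ring of $Z$ that generate $\R(Z)$. Let $g(b)=0$ be the irreducible relation between them. Multiply the $z_j$ by suitable polynomials in $b$, using the same one for $z_1$ and $z_2$ in the circular case. We may then assume that the $z_j$ lie in the coordinate ring of $Y$, that $f$ is a polynomial in $b$, and that the $c_j$ are sums of squares of polynomials in $b$. Put $c_1=1$ and
$$
Q=\sum c_j(b)z_j^2-f(b),\qquad P_0=(g,Q).
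$$
The map $\R[b,z]/(P_0)\to\R[Y]$ becomes an isomorphism after inverting a polynomial $h(b)$ not divisible by $g$. We take $h$ divisible by $f$, by all $c_j$, and by a nonzero partial derivative of $g$. Then the Jacobian matrix of $P_0$ has a right inverse over $\R[b,z,1/h]/(P_0)$. Replacing $h$ by a power, we obtain \eqref{eqadapted} with polynomial vector fields, and we can write generators of $\R[Y]$ as $v_i/h$ with $v_i\in\R[b,z]$. Now $(P_0,h,v)$ is a presentation on $\R^{d+1}\times\R^N$, with $X(P_0)\cong Y$.

We are going to replace $g$ by $g-\varepsilon e(b)z_N$, and must choose $e$ so that no real points appear far away. Choose $R$ with $|(b,z)|<R$ on $Y(\R)$, and let
$$
T=\{(b,z)\mid Q=0,\ h\neq0,\ |(b,z)|\geq R\}.
$$
The function $g$ has no zero on $T$, and $(b,z,1/h)$ embeds $T$ as a closed semialgebraic set. A continuous semialgebraic function on such a set has at most polynomial growth \cite[Prop.~2.6.2]{BCR}. Moreover, on $T$ one has $z_j^2\leq f/c_j$, and $f/c_j$ is a polynomial in $b$ and $1/h$. Hence there are a constant $C>0$ and an integer $k\geq0$ with
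$$
|z_N/g|\leq C(1+|b|^2+h^{-2})^k\quad\text{on }T.
$$
Define
$$
e=\frac{h^{2k+3}}{(1+h^2)^2\,\bigl(1+h^2(1+|b|^2)\bigr)^k},\qquad
P_t=(g-t\varepsilon ez_N,\ Q).
$$
Then $|ez_N|\leq C|g|$ on $T$. For $0<\varepsilon<1/C$, the sets $V_t$ miss $T$, so they lie in the ball of radius $R$. On them, \eqref{eqadapted} gives $dP_t(\beta)=h(I+O(\varepsilon))$ uniformly. For small $\varepsilon$, Theorem~\ref{thdivisor} thus shows that $(P_1,h,v)$ is a presentation of our manifold.

Where $h\neq0$, the first equation of $P_1$ can be solved for $z_N$. With $w=(b,z_4,\dots,z_{N-1})\in\R^{n-2}$, the second one becomes
$$
z_1^2+c_2z_2^2+c_3z_3^2=F(w),\qquad
F=f-\sum_{j=4}^{N-1}c_jz_j^2-\frac{c_Ng^2}{\varepsilon^2e^2}.
$$
In particular, $X(P_1)$ is irreducible.

The function $F$ has a real zero at which $h\neq0$ and $dF\neq0$. To see this, take the image $b^*$ of a real point of $Y$ with $h\neq0$. At $b^*$ one has $g=0$, $dg\neq0$ and $f/c_N>0$. For small $\varepsilon$, the function $g-\varepsilon e\sqrt{f/c_N}$ has a simple zero near $b^*$. This is a simple zero of $F(b,0)$.

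It remains to clear denominators. Identify $\Sigma$ with $\R^{n-2}\cup\{\infty\}$ by stereographic projection, and put $\delta=h/(1+|w|^2)^j$ with $j>\deg h$. Then $\delta\in\RR$ vanishes at $\infty$, and $\RR[1/\delta]$ contains $\R[w,1/h]$, hence $F$. For $l$ large, the functions
$$
a=\delta^{2l}c_2,\qquad c=\delta^{2l}c_3,\qquad f'=\delta^{2l}F
$$
belong to $\RR$. In the coordinates $(x,y,u)=(\delta^lz_1,z_2,z_3)$, the equation reads $P'=x^2+ay^2+cu^2-f'=0$. In the circular case, take instead $y=\delta^lz_2$ and $a=1$.

Let $h'=\delta^{l'}ac(f'^2+|df'|^2)$, with $l'$ so large that all the old coordinates $b$, $z$, $v/h$ have the form $v'/h'$ with $v'\in\RR[x,y,u]$. The new coordinates are regular functions of the old ones at all real points. Hence $X(P')$, near $M(P')$, is the graph of a morphism defined on $X(P_1)$ near $M(P_1)$. So $(P',h',v')$ is a presentation of the same manifold. It satisfies (1) and (2) of Definition~\ref{dewerther} by construction, and the zero of $F$ found above gives (3).
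\end{proof}

\section{Algebraic realization of a connected sum}\label{sesum}

\begin{thm}\label{thsum}
If two $n$-manifolds $M'$ and $M''$ have Werther models, then so does $M'\#M''$. If both models are circular, the new one can be taken circular.
\end{thm}

\begin{proof}
Denote the data of the two models by $a',c',f',h',v'$ and $a'',c'',f'',h'',v''$. We first glue them in the $C^\infty$ category, much as Werther fibrations are glued in \cite[\S2]{HM2}.

Choose a small closed round ball $B'\subset\Sigma$, centered at a zero of $f'$, on which $h'$ does not vanish. There is a diffeomorphism $\varphi'$ from the unit ball of $\R\times\R^{n-3}$, with coordinates $(\xi_0,\xi)$, onto $B'$, such that $f'\circ\varphi'$ is $\xi_0$ times a positive function. After rescaling $x,y,u$ by positive functions, the equation over $B'$ becomes $|\zeta|^2=\xi_0$ with $\zeta\in\R^3$. So the part of $M'$ over $B'$ is the $n$-ball
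$$
\Delta=\{(\zeta,\xi)\mid|\zeta|^4+|\xi|^2\leq1\}.
$$
Choose $B''$ and $\varphi''$ likewise. Let $C'$ and $C''$ be the closures of the complements of $B'$ and $B''$.

Conformal transformations of $\Sigma$ are regular automorphisms. Applying one of them to the second model, we may assume that the round balls $C'$ and $C''$ are disjoint. Condition (2) of Definition~\ref{dewerther} is restored by Remark~\ref{rewerther}(1), without creating new zeros of $h''$.

The region $S$ between $C'$ and $C''$ is a cylinder over $S^{n-3}$. Let $H$ be the hemisphere $\xi_0\geq0$ of the unit sphere. By the disc theorem, possibly after changing the sign of one coordinate of $\xi$ in $\varphi''$, there is an embedding of $H\times[0,1]$ in $S$ that restricts to $\varphi'$ and $\varphi''$ at the two ends. We choose it so that this tube smoothly continues $\{f'\geq0\}\cap C'$ and $\{f''\geq0\}\cap C''$. Then choose $C^\infty$ functions $a_0,c_0,f_0$ on $\Sigma$ with the following properties. They agree with the first model on $C'$ and with the second on $C''$. On $S$, the functions $a_0$ and $c_0$ are positive, $0$ is a regular value of $f_0$, and $\{f_0\geq0\}$ is the tube. Put
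$$
P_0=x^2+a_0y^2+c_0u^2-f_0,\qquad h=h'h'',\qquad v=(h''v',h'v'').
$$
The zeros of $h'$ lie in the interior of $C'$, over which $v''/h''$ is analytic, and symmetrically. Hence $(P_0,h,v)$ is a presentation and $h$ is adapted to $P_0$.

The manifold $M(P_0)$ consists of $M'$ and $M''$, each with the interior of $\Delta$ removed, joined by $\partial\Delta\times[0,1]$ along the identity maps. It is therefore a connected sum of $M'$ and $M''$. Replacing $u$ by $-u$ in $v''$ composes the gluing with a reflection, so both choices of orientation occur.

We now approximate. The function
$$
f^*=\frac{h''^4f'+h'^4f''}{h'^4+h''^4}
$$
is regular, and $(f_0-f^*)/h^3$ is $C^\infty$, and analytic near $\{h=0\}$. Approximating the latter by a polynomial, we find $f_1\in\RR$ such that $(f_1-f_0)/h^3$ is as small as we like in the $C^1$ norm, and analytic near $\{h=0\}$. Define $a_1$ and $c_1$ in the same way. In the circular case, take $a_0=a_1=1$. Let $a_t,c_t,f_t$ be the linear interpolations, and $P_t$ the corresponding equations.

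Each of $a_0$, $c_0$ and $f_0^2+|df_0|^2$ is bounded below by a positive multiple of $|h|$. If the approximations are good enough, it follows that $a_t\geq a_0/2$, that $c_t\geq c_0/2$, and that $f_t^2+|df_t|^2>0$ wherever $h\neq0$. This gives condition (1) of Theorem~\ref{thdivisor}. On $V_t$ one has
$$
u^2\leq\frac{f_t}{c_t}\leq\frac{2\max(f_0,0)}{c_0}+\frac{2|f_t-f_0|}{c_0}.
$$
The first term is bounded by Remark~\ref{rewerther}(3), and the second is $O(h^2)$. Similarly $x$ and $y$ are bounded, which gives condition (2).

Hence $(P_1,h,v)$ is a presentation of $M'\#M''$. Multiply $h$ and $v$ by $a_1c_1(f_1^2+|df_1|^2)$. This creates no new zero of $h$. Since $f_1$, like $f_0$, changes sign on $S$, we obtain a Werther model.
\end{proof}

\section{Algebraic models}\label{semodels}

The next step replaces the quadric surfaces of a Werther model by Ch\^atelet surfaces. We then use the classical argument that a conic bundle with a rational multisection is unirational.

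\begin{thm}\label{thuni}
A manifold with a Werther model is diffeomorphic to the real locus of a nonsingular projective variety satisfying conditions (1) and (2) of Theorem~\ref{thmain}. If the model is circular, condition (3) holds as well.
\end{thm}

\begin{proof}
Choose orthonormal coordinates $b_0,\dots,b_{n-2}$ on the ambient space of $\Sigma$, and $0<\delta<1$, such that the cap where $D=b_0-\delta$ is nonnegative lies in $\{f>0,\ h\neq0\}$. Put $\kappa=h^3$. We claim that there is $s\in\RR$ with
\begin{equation}\label{eqs}
Ds\equiv-1\pmod{h^3},\qquad s>0,\qquad \kappa^2f/c-Ds>0.
\end{equation}
Here $\kappa^2f/c$ is a regular multiple of $h$. Look for $s$ in the form $-D/(D^2+h^4)+h^3r$, which ensures the congruence. At each point, some value of $r$ satisfies both inequalities. Where $h=0$, any value does. Where $h\neq0$, make $s$ large if $D<0$, and small and positive if $D\geq0$. The inequalities are open and convex in $r$. A partition of unity therefore gives a continuous solution $r$, and the Stone--Weierstrass theorem a polynomial one.

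Put $\sigma=cs$. For a nonzero real constant $\lambda$, to be chosen below, define
$$
c_1=\kappa^2f-D\sigma,\qquad p_1=(1-\kappa u)^2+\lambda^2\kappa^2\sigma u^2.
$$
By \eqref{eqs}, $c_1/c$ is a positive regular function, and $c_1\equiv c$ modulo $h^3$. Also, $p_1$ is everywhere positive, and $p_1\equiv1$ modulo $h^3$. Let $c_t=(1-t)c+tc_1$, $p_t=1-t+tp_1$, and
$$
P_t=x^2+ay^2-(f-c_tu^2)p_t.
$$
On $V_t$, the differential of $P_t$ does not vanish. This is clear if $(x,y)\neq0$. Otherwise $f=c_tu^2$, and either $u\neq0$, or $u=f=0$ and $df\neq0$. Moreover, on $V_t$ one has $u^2\leq f/c_t$, $x^2\leq p_tf$ and $y^2\leq p_tf/a$. So the $V_t$ are uniformly bounded, by Remark~\ref{rewerther}(3).

By Theorem~\ref{thdivisor} and Lemma~\ref{leproj}, our manifold is the real locus of a nonsingular projective model $X$ of
\begin{equation}\label{eqconic}
x^2+ay^2=(f-c_1u^2)p_1.
\end{equation}
We may assume that $(b,u)$ defines a morphism from $X$ to the product of the projective closure of $\Sigma$ with $\pp^1$. This product is rational over $\R$, and the generic fiber is a smooth conic. That proves condition (2). If $a=1$, the function field of $X$ over $\C$ is generated by $b$, $u$ and $x+iy$, which proves condition (3).

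For condition (1), let $K=\R(\Sigma)$ and substitute $u=\xi/(1+\kappa\xi)$. The right-hand side of \eqref{eqconic} becomes
$$
\frac{(D\sigma\xi^2+2\kappa f\xi+f)(\lambda^2\kappa^2\sigma\xi^2+1)}{(1+\kappa\xi)^4}.
$$
Up to a square, this is $D\Phi(\xi)$, where
$$
\Phi=(\xi^2+\alpha\xi+\alpha')(\xi^2+\theta),\qquad
\alpha=\frac{2\kappa f}{D\sigma},\quad\alpha'=\frac f{D\sigma},\quad\theta=\frac1{\lambda^2\kappa^2\sigma}.
$$
Completing the square, write $\Phi=\Psi^2+\gamma\xi+\gamma'$ with $\Psi\in K[\xi]$ and $\gamma,\gamma'\in K$. One finds $\gamma=\frac12\alpha(\theta-\alpha'+\frac14\alpha^2)$. Since $\alpha\ne0$, we can choose $\lambda$ such that $\gamma\neq0$.

Next, $K$ embeds in a purely transcendental extension $L$ of $\R$, finite over $K$, in which $D$ is a square. Indeed, put $b_0=\delta+\varepsilon^2/(1+\tau^2)^2$ with $0<\varepsilon^2<1-\delta$. Then $1-b_0^2$ is a positive rational function of $\tau$, hence a sum of two squares in $\R(\tau)$. As $n-2\geq2$, the quadric $b_1^2+\dots+b_{n-2}^2=1-b_0^2$ has a point over $\R(\tau)$, and is rational over that field. Take for $L$ its function field.

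Finally, embed $K(\xi)$ in $L(\eta)$ by $\xi=(a\eta^2-\gamma')/\gamma$. Then $\Phi=\Psi^2+a\eta^2$, so the conic \eqref{eqconic} has a point over $L(\eta)$. Its function field over $L(\eta)$ is thus purely transcendental over $\R$, and it is a finite extension of $\R(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thgeneral}]
By Lemmas \ref{leforms} and \ref{lebundles} and Theorem~\ref{thbase}, each summand has a Werther model. By Theorem~\ref{thsum}, so does $M$. Now apply Theorem~\ref{thuni}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmain}]
Suppose first that $n\geq5$. One factor of $S^j\times S^{n-j}$ has dimension at least $3$. So all summands have circular quadric fibrations of rank at least $4$, and the preceding proof yields a circular Werther model of $N_1\#N_2$. Theorem~\ref{thuni} gives all three conditions.

For $n=3$, we write down equations. Let $N_1$ be the oriented sum of the spaces $L(p_i;1,-q_i)$ with $q_i>0$, and let $N_2$ have $l$ summands. We regard complex variables $t$ and $w$ as pairs of real ones. Choose points $t_i\in\C$ at mutual distance greater than $2$. Choose a real polynomial $f$ on $\C=\R^2$, a product of equations of disjoint circles, such that $\Omega=\{f\geq0\}$ is a disc with $l$ holes whose interior contains all the discs $|t-t_i|\leq1$. Let $\epsilon_i$ be $1$ for $p_i$ even and $0$ for $p_i$ odd. With further real variables $\rho_i$, consider
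$$
|t-t_i|^2=\rho_i^{p_i}(1+\rho_i)^{\epsilon_i}\quad\text{for all }i,\qquad
|w|^2=f(t)\prod\rho_i^{q_i}.
$$
There is no real solution with some $\rho_i<0$. Otherwise $p_i$ would be even, $q_i$ odd and $|t-t_i|\leq1$. Then $f$ and the other $\rho_j$ would be positive, and $|w|^2$ negative. Hence, on real solutions, $\rho_i$ is the unique nonnegative root of the $i$-th equation. The real solutions with $\prod\rho_i\neq0$ are nonsingular and form a connected set. They lie on one irreducible component, which is birational to a conic bundle over a surface. Let $Y$ be the normalization of the closure of the graph of the functions $w^{p_i}/(t-t_i)^{q_i}$ on that component, and $M$ the closure in $Y(\R)$ of those real solutions.

Fix $i$ and drop it from $p_i,q_i,\rho_i$. Near the real point of the base over $t_i$, dividing $t-t_i$ and $w$ by positive analytic functions reduces the equations to $|\tau|^2=\rho^p$ and $|\omega|^2=\rho^q$. They are parametrized by
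$$
\tau=\zeta^p,\qquad\rho=|\zeta|^2,\qquad\omega=\zeta^qz,\qquad(\zeta,z)\in\C\times S^1,
$$
and $w^p/(t-t_i)^q$ is $z^p$ times a unit. After complexification, this parametrization of the closure of the graph is finite. Its general fibers are the orbits of $\mu_p$, acting on $(\zeta,z)$ with weights $(1,-q)$. The action is free on the complexification of $\C\times S^1$, so the quotient is nonsingular and is the normalization. Thus $M$ is compact, $Y$ is nonsingular along $M$, and the part of $M$ over a small disc around $t_i$ is $(D^2\times S^1)/\mu_p$. By Lemma~\ref{leproj}, $M$ is the real locus of a nonsingular projective uniruled threefold.

We identify $M$ by the cutting argument of \cite[\S3]{Ko99}. The preimage of a properly embedded arc in $\Omega$ missing the $t_i$ is a $2$-sphere. Cutting along $l$ such arcs turns $\Omega$ into a disc, and splits off $l$ copies of $S^1\times S^2$ from the orientable manifold $M$. Further arcs separate the $t_i$. Once capped off, the piece containing $t_i$ is $(D^2\times S^1)/\mu_{p_i}$ with the circle fibers over the boundary collapsed, that is, $L(p_i;1,-q_i)$. The orientation defined by $t$ and $\arg w$ corresponds to the same orientation of $S^3$ for every $i$. Hence $M$ is diffeomorphic to $N_1\#N_2$.
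\end{proof}

\end{document}
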